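\documentclass[a4paper,10pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{\large\bf A short proof of the abundance of mode-locking\\
for quasiperiodically forced circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and J\"ager proved that, in a $\cC^1$-open set of twist families of
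quasiperiodically forced circle maps, most parameters have minimal dynamics
and a strange non-chaotic attractor and are accumulated by mode-locking
plateaus. We give a short, self-contained proof of the whole statement,
including its quantitative form. The inductive construction of critical
regions is replaced by a Lipschitz extension, which defines two critical
points for every parameter. Parameters are then excluded once, by a Diophantine
condition. The plateaus open because circle maps preserve the cyclic order of
three orbits.
\end{abstract}

\section{Introduction}

In families of circle diffeomorphisms such as Arnold's
$x\mapsto x+\tau+\frac{a}{2\pi}\sin(2\pi x)$, the rotation number is constant
on many intervals of the twist parameter $\tau$. This is called
\emph{mode-locking}, and it is explained by hyperbolic periodic orbits. Under
quasiperiodic forcing there are no periodic orbits, and it is much harder to
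show that such intervals exist. For projective actions of Schr\"odinger
cocycles they are the spectral gaps, but spectral methods are not available
for non-linear fibre maps.

We consider \emph{quasiperiodically forced (qpf) circle diffeomorphisms}
\[
 f:\T^2\to\T^2,\qquad (\theta,x)\mapsto(\theta+\omega,f_\theta(x)),
\]
which are homotopic to the identity and have irrational frequency $\omega$.
For a lift $F$ of $f$ to $\T^1\times\R$, the limit
$\rho(F)=\lim_{n\to\infty}(F^n_\theta(x)-x)/n$ exists, does not depend on
$(\theta,x)$ and is continuous in $F$ \cite{He}. Its class $\rho(f)$ modulo
$1$ is the \emph{fibred rotation number}. Let $\cP_\omega$ be the space of
families $\hat f=(f_\tau)_{\tau\in\T^1}$ of such maps which are jointly
$\cC^1$ in $(\tau,\theta,x)$. The open set of parameters near which
$\tau\mapsto\rho(f_\tau)$ is constant is denoted by $\cM(\hat f)$.

An \emph{invariant graph} is a measurable map $\varphi:\T^1\to\T^1$ with
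$f_\theta(\varphi(\theta))=\varphi(\theta+\omega)$, where everything is
understood modulo null sets. Its Lyapunov exponent is
$\lambda(\varphi)=\int\log f_\theta'(\varphi(\theta))\,d\theta$. It is a
\emph{strange non-chaotic attractor (SNA)} if $\lambda(\varphi)<0$ and
$\varphi$ has no continuous representative.

\begin{thm}[Wang and J\"ager \cite{WJ}]\label{t.main}
Let $\omega$ be Diophantine and $\delta>0$. There is a non-empty $\cC^1$-open
set $\cU\subseteq\cP_\omega$ such that every $\hat f\in\cU$ admits a set
$\Lambda\subseteq\T^1$ of measure at least $1-\delta$ with the following
properties.
\begin{itemize}
\item[(i)] For $\tau\in\Lambda$, the map $f_\tau$ is minimal and has a unique SNA.
\item[(ii)] $\Lambda\subseteq\partial\cM(\hat f)$.
\end{itemize}
\end{thm}

Part (i) is due to J\"ager \cite{J09,J13}, who adapted the multiscale analysis
of Young \cite{Yo} and Bjerkl\"ov \cite{B05}, itself modelled on \cite{BC}.
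Part (ii) is proved in \cite{WJ} by a further geometric study of the same
induction. Later results on the genericity of mode-locking
\cite{WZJ,Zh,WZ24} perturb the map or the forcing function and do not give the
theorem. Recent work on SNA for qpf circle maps \cite{Ra} still uses the
inductive scheme.

Our aim is a direct proof of both parts, under hypotheses slightly weaker than
the explicit ones of \cite{WJ} (Theorem~\ref{t.quant}). We use no result from
the papers just mentioned. Apart from the above facts on $\rho$, we need only
Birkhoff's theorem, the equidistribution of irrational rotations, and
Kronecker's theorem in the form stated in Section~\ref{s.res}.

Several ideas are borrowed. Counting the time an orbit spends in the
contracting region is basic to \cite{B05,J09}, and our shadows resemble the
bound periods of \cite{BC}. Lipschitz estimates for non-continuous invariant
graphs on large sets appear in \cite{St,GJ} and, for the present systems, in
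\cite{FW}. We use McShane's extension formula \cite{Mc}, and extending objects
beyond a Cantor set of parameters is familiar from KAM theory \cite{Po}. The
plan for minimality, which is to find a vertical segment in the closure of the
attractor, is that of \cite{B05,J09}. Plateaus are sought at resonances
between two critical points, as in \cite{WJ} and, for Schr\"odinger operators,
in \cite{Si,B15,WZ17}. To our knowledge, the new points are the construction
of the critical points before any exclusion, the resulting one-step proof of
Lemma~\ref{l.shadow}, and the order argument for Lemma~\ref{l.gap}.

\begin{example}\label{ex}
For large $\alpha$, the set $\cU$ can be taken to contain the family
\[
 f_{\tau,\theta}(x)=h_\alpha(x)+\tau+\tfrac12\cos(2\pi\theta),\qquad
 h_\alpha(x)=\frac{\arctan(\alpha x)}{2\arctan(\alpha/2)}\quad(|x|\le\tfrac12).
\]
This is checked in Section~\ref{s.quant}.
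\end{example}

\section{The earlier approach and outline of the proof}

\subsection{Critical regions and hooks}

The fibre maps expand a short arc $E$ and contract a long arc $C$. An orbit
can pass from $C$ to $E$ only over two short intervals of the base, which it
crosses with opposite slopes. In \cite{J09,J13}, these intervals are refined
to a nested sequence of critical regions. At every scale one has to establish
their shape, size and speed in $\tau$, and to exclude the parameters with fast
returns. In \cite{WJ}, a fast return is then created on purpose. It bends the
image of a strip into two hooks, and estimates on the hooks show that a second
strip can pass between them.

\subsection{Outline of the proof}

We reverse the order of the construction. Two orbits whose pasts lie mostly in
$C$ are in $C$ \emph{simultaneously} most of the time. They can therefore be
compared directly, whatever happens over the base points between them. It
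follows that all points with such a past lie near one Lipschitz graph $u$,
defined for all $(\tau,\theta)$. Likewise, all points whose future lies mostly
in $E$ lie near a Lipschitz graph $v$. The image of the first graph crosses
the second at two \emph{critical points} $c_1(\tau)$ and $c_2(\tau)$, which
move in opposite directions. We let $\Lambda$ be the set where $c_2-c_1$ is
Diophantine with respect to $\omega$.

A counting argument then shows that, between two close approaches to the
critical points, an orbit is first mostly in $E$ and afterwards mostly in $C$.
This yields (i). For (ii) we move to a parameter with $c_1+k\omega\approx c_2$.
The two crossings can be lined up so that an orbit passing through both would
reverse its cyclic order relative to two reference orbits. So there is no such
orbit, and the rotation number locks.

Section~\ref{s.quant} lists the hypotheses and Section~\ref{s.prelim} builds
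the tools. Section~\ref{s.key} states five lemmas and derives the theorem from
them. They are proved in Section~\ref{s.proofs}.

\section{Quantitative version of the main result}\label{s.quant}

We write $d$ for the distance on $\T^1$ and $|\cdot|$ for Lebesgue measure.
Let $W$ be an open parameter interval with $|W|\le1$. The following conditions
are required for all $\tau\in W$.

\medskip\noindent\emph{I. Frequency.} For some $\gamma\in(0,1)$ and
$\nu\geq1$, we have $d(j\omega,0)>\gamma|j|^{-\nu}$ for all integers $j\ne0$.

\medskip\noindent\emph{II. Critical intervals.} There are disjoint compact
arcs $E,C\subseteq\T^1$ and disjoint open intervals $I^1_0(\tau),I^2_0(\tau)$,
of length at most $\eps_0$ and with endpoints continuous in $\tau$, such that
\begin{equation}\label{A1}\tag{$\cA1$}
 f_{\tau,\theta}(\T^1\setminus E)\subseteq C\qquad
 \text{for }\theta\notin\cI_0(\tau):=I^1_0(\tau)\cup I^2_0(\tau).
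\end{equation}
For these $\theta$, it follows that
$f_{\tau,\theta}^{-1}(\T^1\setminus C)\subseteq E$.

\medskip\noindent\emph{III. Derivatives.} For some $\alpha>1$, $p\geq2$ and
$S>0$,
\begin{align}
 \alpha^{-p}<\partial_xf_{\tau,\theta}(x)&<\alpha^p &&\text{on }\T^2,\label{A2}\tag{$\cA2$}\\
 \partial_xf_{\tau,\theta}(x)&>\alpha^{2/p}&&\text{on }\T^1\times E,\label{A3}\tag{$\cA3$}\\
 \partial_xf_{\tau,\theta}(x)&<\alpha^{-2/p}&&\text{on }\T^1\times C,\label{A4}\tag{$\cA4$}\\
 |\partial_\theta f_{\tau,\theta}(x)|&<S&&\text{on }\T^2.\label{A5}\tag{$\cA5$}
\end{align}

\noindent\emph{IV. Crossings.} For some $s\in(0,S)$ and for $\iota=1,2$,
\begin{gather}
 f_{\tau,\theta}(C)\cap E\neq\emptyset\quad\text{for some }\theta\in I_0^\iota(\tau),\label{A6}\tag{$\cA6$}\\
 (-1)^\iota\,\partial_\theta f_{\tau,\theta}(x)>s\quad\text{on }I_0^\iota(\tau)\times\T^1.\label{A7}\tag{$\cA7$}
\end{gather}

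\noindent\emph{V. Twist.} For some $L>\ell>0$,
\begin{equation}\label{A8}\tag{$\cA8$}
 \ell<\partial_\tau f_{\tau,\theta}(x)<L\quad\text{on }\T^2 .
\end{equation}

\begin{thm}\label{t.quant}
Given $\delta>0$, there are $\alpha_*,\eps_*>0$, depending only on
$\delta,\gamma,\nu,p,S,s,\ell,L$, with the following property. If
$\hat f\in\cP_\omega$ satisfies I--V with $\alpha>\alpha_*$ and
$\eps_0<\eps_*$, then assertions (i) and (ii) of Theorem~\ref{t.main} hold for
a set $\Lambda\subseteq W$ with $|W\setminus\Lambda|\le\delta$.
\end{thm}

\begin{rem}
The hypotheses of \cite[Theorem 3.1]{WJ} imply ours with $W=(0,1)$, so that
theorem is included. Its conditions $(\cA9)$ and $(\cA10)$ on the speed of the
intervals $I_0^\iota$ are not needed. As in \cite{J13}, we allow a smaller
interval $W$, because two intervals in steady relative motion cannot stay
disjoint over a whole circle of parameters.
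\end{rem}

\begin{proof}[Proof of Theorem~\ref{t.main}, given Theorem~\ref{t.quant}]
Assume $\delta<1$ and consider Example~\ref{ex} on $W=(\delta/4,1-\delta/4)$.
Let $p=8$, $S=4$, $s=\sqrt\delta$, $\ell=1/2$, $L=2$, and take
$\alpha_*,\eps_*$ for these constants and $\delta/2$. The function
$f_{\tau,\theta}(1/2)=\tau-\sin^2(\pi\theta)\bmod1$ has two zeros in $\theta$,
with slopes $\mp2\pi\sqrt{\tau(1-\tau)}$ of modulus greater than $2s$. Let
$I_0^1(\tau),I_0^2(\tau)$ be the intervals of length $\eps_0$ centred at these
zeros. Fix $\eps_0<\eps_*$ so small that they are disjoint and (\ref{A7})
holds with a uniform margin. Outside $\cI_0(\tau)$, the point
$f_{\tau,\theta}(1/2)$ is bounded away from $0$, uniformly in $\tau$ and
$\alpha$.

Put $E=\{d(x,0)\le\alpha^{-3/4}\}$ and $C=\{d(x,0)\ge\alpha^{-1/3}\}$. As
$\alpha\to\infty$, the derivative $h_\alpha'$ is at least of order
$\alpha^{1/2}$ on $E$ and at most of order $\alpha^{-1/3}$ on $C$. It lies
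between the orders $\alpha^{-1}$ and $\alpha$ everywhere. Moreover,
$h_\alpha(\T^1\setminus E)$ lies within $O(\alpha^{-1/4})$ of $1/2$. So for
large $\alpha>\alpha_*$ all conditions hold with uniform margins. They persist,
with the same intervals and constants, on a $\cC^1$-neighbourhood $\cU$ of the
family. Theorem~\ref{t.quant} gives $|\Lambda|\geq|W|-\delta/2=1-\delta$.
\end{proof}

\section{Preliminaries on orbit segments}\label{s.prelim}

Set $\mu=\alpha^{1/p}$, $K=S+L$ and $\eps=1/(16p^2)$. Fix $\kappa\in(0,1)$
with $14\kappa(S/\ell)(1+8L/s)\le\delta$, and put
$\gamma_1=\frac\gamma4(\kappa/12)^\nu$. Then fix an integer $R\geq5$ such that
\begin{equation}\label{e.R}
 \frac8{R-1}\le\eps,\qquad \sum_{j\in\Z}4e^{-\max\{R,|j|\}}\le\eps,\qquad
 \Big(\frac{\gamma_1e^r}{4}\Big)^{1/(2\nu)}\geq r^3\quad\text{for all }r\geq R.
\end{equation}
In this section, $\mu$ is assumed large and $\eps_0$ small in terms of these
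constants and those listed in Theorem~\ref{t.quant}. This determines
$\alpha_*$ and $\eps_*$. In particular, $\mu\geq e^2\max\{1,4/s\}$.

\subsection{Two Lipschitz graphs}

Give $W\times\T^1$ the maximum metric. Let $\cI$ be the open set
$\{(\tau,\theta)\mid\theta\in\cI_0(\tau)\}$ and $\cI^+$ its open
$1/\mu$-neighbourhood. Orbits are written
$(\theta_j,x_j)=f_\tau^j(\theta,x)$, $j\in\Z$, and \emph{step $j$} leads from
time $j$ to time $j+1$. We call step $j$
\begin{itemize}
\item \emph{contracting} if $(\tau,\theta_j)\notin\cI^+$ and $x_j\in C$
(then also $x_{j+1}\in C$);
\item \emph{expanding} if $(\tau,\theta_j)\notin\cI^+$ and $x_{j+1}\in E$
(then also $x_j\in E$).
\end{itemize}
Define $A_t,B_t\in\N_0\cup\{\infty\}$ as follows.
\begin{itemize}
\item $A_t\geq n$ if, for each $1\le m\le n$, at most $\eps m$ of the steps
$t-m,\dots,t-1$ are not contracting.
\item $B_t\geq n$ if, for each $1\le m\le n$, at most $\eps m$ of the steps
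$t+1,\dots,t+m$ are not expanding.
\end{itemize}
Both conditions are closed in $(\tau,\theta,x)$. Note that $A_t\geq1$ implies
$x_t\in C$, and $B_t\geq1$ implies $x_{t+1}\in E$.

The arc $E$ has length at most $\mu^{-2}$, so $d$ measures distances within
$E$. For $C$ this may fail. We let $\Delta(x,x')$ be the distance within $C$
if $x,x'\in C$, and $d(x,x')$ otherwise. Since $|f_{\tau,\theta}(C)|\le1/2$,
condition (\ref{A2}) gives $1-|C|\geq\alpha^{-p}/2$. Hence
$d\le\Delta\le2\alpha^pd$.

\begin{lem}\label{l.compare}
Consider two orbits, over $(\tau,\theta)$ and $(\tau',\theta')$. Let $h$ be
the distance between these two points, and let $n\geq1$.
\begin{itemize}
\item[(a)] If both have $A_0\geq n$, then
$\Delta(x_0,x_0')\le\mu^{-n}\Delta(x_{-n},x_{-n}')+\mu h$.
\item[(b)] If both have $B_0\geq n$, then
$d(x_1,x_1')\le\mu^{-n}d(x_{n+1},x_{n+1}')+h/\mu$.
\end{itemize}
\end{lem}

\begin{proof}
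Both claims are trivial for $h\geq1/\mu$, so let $h<1/\mu$.

(a) Write $\Delta_j=\Delta(x_j,x_j')$. If step $j$ is contracting for both
orbits, the segment from $(\tau,\theta_j)$ to $(\tau',\theta_j')$ misses
$\cI$. All fibre maps along it send $C$ into $C$, so
$\Delta_{j+1}\le\mu^{-2}\Delta_j+Kh$. At any other step,
$\Delta_{j+1}\le2\alpha^p(\alpha^p\Delta_j+Kh)$. Thus
\[
 \Delta_{j+1}\le a_j(\Delta_j+\mu^2Kh),
\]
with $a_j=\mu^{-2}$ in the first case and $a_j=\mu^{3p^2}$ in the second. For
$m\le n$, the second case occurs at most $2\eps m$ times among the steps
$-m,\dots,-1$. Therefore
\[
 a_{-m}\cdots a_{-1}\le\mu^{-2m+2\eps m(3p^2+2)}\le\mu^{-3m/2}.
\]
Iterating gives $\Delta_0\le\mu^{-n}\Delta_{-n}+2K\mu^{1/2}h$, which proves
(a).

(b) Write $d_j=d(x_j,x_j')$. If step $j$ is expanding for both orbits, the
inverse fibre maps along the segment send $E$ into $E$, and
$d_j\le\mu^{-2}(d_{j+1}+Kh)$. At any other step,
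$d_j\le\alpha^p(d_{j+1}+Kh)$. The same count gives
$d_1\le\mu^{-n}d_{n+1}+2K\mu^{-3/2}h$.
\end{proof}

\begin{lem}\label{l.graphs}
There are a $\mu$-Lipschitz map $u:W\times\T^1\to(C,\Delta)$ and a
$\mu^{-1}$-Lipschitz map $v:W\times\T^1\to E$ such that, for every orbit and
every $n\geq1$,
\[
 A_0\geq n\ \Rightarrow\ \Delta(x_0,u(\tau,\theta))\le\mu^{-n},\qquad
 B_0\geq n\ \Rightarrow\ d(x_1,v(\tau,\theta))\le\mu^{-n}.
\]
\end{lem}

\begin{proof}
Identify $C$ with a real interval and put
\[
 u(\tau,\theta)=\min\big\{\max C,\ \inf\,(x_0'+\mu^{-m}+\mu h)\big\}.
\]
The infimum runs over all $m\geq1$ and all orbits, over any $(\tau',\theta')$,
with $A_0'\geq m$, and $h$ is as in Lemma~\ref{l.compare}. Then $u$ is
$\mu$-Lipschitz with values in $C$. If $A_0\geq n$, the orbit itself competes
in the infimum, so $u\le x_0+\mu^{-n}$. By Lemma~\ref{l.compare}(a), every
competitor satisfies $x_0\le x_0'+\mu^{-m}+\mu^{-n}+\mu h$, so
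$u\geq x_0-\mu^{-n}$. For $v$, use $E$, $x_1'$, $B_0'$ and $h/\mu$ instead.
\end{proof}

\subsection{Critical points and the set $\Lambda$}

Let $g(\tau,\theta)=f_{\tau,\theta}(u(\tau,\theta))-v(\tau,\theta)\in\T^1$.
Small elements of $\T^1$ are regarded as real numbers. By the \emph{slopes} of
a function we mean the difference quotients of a lift.

\begin{lem}\label{l.crit}
For $\iota=1,2$ and all $\tau\in W$, the following hold.
\begin{itemize}
\item[(a)] The slopes of $(-1)^\iota g(\tau,\cdot)$ on $I_0^\iota(\tau)$ lie
in $[s/2,2S]$. This remains true if $u$ and $v$ are replaced, on a
subinterval, by other maps with the same ranges and Lipschitz constants.
\item[(b)] The map $g(\tau,\cdot)$ has exactly one zero $c_\iota(\tau)$ in
$I^\iota_0(\tau)$.
\item[(c)] The slopes of $c_1$ and of $-c_2$ lie in $[\ell/(4S),4L/s]$.
\end{itemize}
\end{lem}

\begin{proof}
By (\ref{A4}), the variation of $u$ and $v$ contributes at most
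$\mu^{-2}\mu+\mu^{-1}=2/\mu$ to any slope of $g$. So (a) follows from
(\ref{A5}) and (\ref{A7}). Likewise, by (\ref{A8}), the slopes of $g$ in
$\tau$ lie in $[\ell/2,2L]$.

Lift $C$ and $E$ to real intervals $\tilde C$ and $\tilde E$, with $\tilde E$
between $\tilde C-1$ and $\tilde C$. At the two endpoints of
$I_0^\iota(\tau)$, condition (\ref{A1}) shows that the lifted fibre maps send
$\tilde C$ into $\tilde C+m^-$ and $\tilde C+m^+$, for some integers $m^\pm$.
By (\ref{A6}) and the monotonicity (\ref{A7}), we have $m^-\ne m^+$. At these
endpoints the lift of $g$ lies in $(m^\pm,m^\pm+1)$, so it takes an integer
value in between. This happens only once, as $g$ is strictly monotone and
varies by at most $2S\eps_0<1/2$. This proves (b).

Since the endpoints of $I_0^\iota$ are continuous, the slope bounds for $g$
hold on a rectangle around $(\tau,c_\iota(\tau))$. They imply (c) locally, and
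hence on $W$.
\end{proof}

Suppressing $\tau$, let $D(\theta)=d(\theta,\{c_1,c_2\})$. Define the
\emph{depth} of $\theta$ by
\[
 r(\theta)=\begin{cases}\lfloor\log(1/D(\theta))\rfloor&\text{if }D(\theta)\le e^{-R},\\
 0&\text{otherwise,}\end{cases}
\]
with $r(c_\iota)=\infty$, and write $r_t=r(\theta_t)$. On $\cI^+$ we have
$D\le\eps_0+(1+4L/s)/\mu\le e^{-R}$, by Lemma~\ref{l.crit}(c). Hence
\begin{equation}\label{e.zero}
 r_t=0\ \Rightarrow\ (\tau,\theta_t)\notin\cI^+ .
\end{equation}
Suppose $A_t,B_t\geq n\geq1$. Then $x_t\in C$ and $x_{t+1}\in E$, so
$\theta_t\in\cI_0(\tau)$. Lemma~\ref{l.graphs} gives
$|g(\tau,\theta_t)|\le2\mu^{-n}$, and so
$D(\theta_t)\le4\mu^{-n}/s\le e^{-2n}$. Consequently, every orbit satisfies
\begin{equation}\label{e.depth}
 \min\{A_t,B_t\}\le r_t/2 .
\end{equation}

Now let $\beta=c_2-c_1$ and
\begin{equation}\label{e.Lambda}
 \Lambda=\{\tau\in W\mid d(\beta(\tau),j\omega)\geq\kappa j^{-2}\text{ for all }j\neq0\}.
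\end{equation}
The slopes of $-\beta$ lie in $[\ell/(2S),8L/s]$, so
$|\beta^{-1}(X)|\le(2S/\ell)(1+8L/s)|X|$ for every arc $X$. Summing over $j$
gives $|W\setminus\Lambda|\le\delta$, by the choice of $\kappa$.

For $k\in\N\cup\{\infty\}$ we shall also use the weaker condition
\begin{equation}\tag*{$(\cN)_k$}
 d(\beta(\tau),j\omega)\geq2\gamma_1|j|^{-2\nu}\qquad\text{for }0<|j|<k .
\end{equation}
Every $\tau\in\Lambda$ satisfies $(\cN)_\infty$. The difference of two
critical points is $0$ or $\pm\beta$, so $(\cN)_k$ and the Diophantine
condition give
\begin{equation}\label{e.far}
 \max\{D(\theta),D(\theta+j\omega)\}\geq\gamma_1|j|^{-2\nu}\qquad\text{for }0<|j|<k .
\end{equation}
By (\ref{e.R}), it follows that for $r\geq R$ and $t\neq t'$,
\begin{equation}\label{e.sep}
 D(\theta_t),D(\theta_{t'})\le4e^{-r}\ \Rightarrow\ |t-t'|\geq\min\{r^3,k\}.
\end{equation}

\subsection{Shadows and blocks}

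Fix $\tau$ and $\theta$. The \emph{shadow} of $t\in\Z$ is the set
$\{j\in\Z:|j-t|<r_t\}$. It is empty if $r_t=0$, and contains $t$ and $t+1$
otherwise. Call $T\subseteq\Z$ \emph{separated} if
$|t-t'|\geq\min\{r_t,r_{t'}\}^3$ for all distinct $t,t'\in T$. For
$\tau\in\Lambda$, all of $\Z$ is separated, by (\ref{e.sep}).

\begin{lem}\label{l.density}
Let $T$ be separated, and let $o\in\Z$ satisfy $|t-o|\geq r_t^3$ for all
$t\in T$. Then, for each $m\geq1$, the shadows of $T$ contain at most $\eps m$
integers $j$ with $|j-o|\le m+1$.
\end{lem}

\begin{proof}
Suppose the shadow of a time $t\in T$ of depth $r\geq R$ contains such a $j$.
Then $|t-o|\le m+r\le m+|t-o|/2$, so $|t-o|\le2m$. The times of depth $r$ are
at least $r^3$ apart from each other and from $o$, so at most $4m/r^3$ of them
contribute. The total is at most $\sum_{r\geq R}8m/r^2\le\eps m$.
\end{proof}

The next lemma takes the place of the multiscale analysis.

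\begin{lem}\label{l.shadow}
Let $a<b$. Suppose that $[a,b)\cap\Z$ is separated and that none of its
shadows contains $a$ or $b$. Then $x_a\notin E$ implies $x_b\in C$.
\end{lem}

\begin{proof}
Take a counterexample with $b-a$ minimal, so that $x_a\notin E$ and
$x_b\notin C$. Let $t\in[a,b)$ have maximal depth. By (\ref{A1}) and
(\ref{e.zero}), $r_t\geq R$. Put $T=([a,b)\cap\Z)\setminus\{t\}$, and call a
time \emph{free} if it lies in no shadow of $T$. As $r_t$ is maximal,
Lemma~\ref{l.density} applies to $T$ with $o=t$.

If $j\in(a,t)$ is free, minimality applied to $a<j$ gives $x_j\in C$. Also
$r_j=0$, so step $j$ is contracting. If $j\in(t+1,b)$ is free, minimality
applied to $j<b$ gives $x_j\in E$. Also $r_{j-1}=0$, so step $j-1$ is
expanding. Lemma~\ref{l.density} therefore yields
\[
 A_t\geq t-a-1\qquad\text{and}\qquad B_t\geq b-t-2 .
\]
Since $a$ and $b$ are outside the shadow of $t$, both bounds are at least
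$r_t-2>r_t/2$. This contradicts (\ref{e.depth}).
\end{proof}

For $\eta>0$, we call $[a,b]$ an \emph{$\eta$-block} if
$D(\theta_a),D(\theta_b)\le4\eta$ and $D(\theta_t)\geq\eta$ for $a<t<b$.

\begin{lem}\label{l.block}
Let $[a,b]$ be an $\eta$-block, and assume $(\cN)_k$ for some
$k\geq\log^3(1/\eta)$. Then every orbit over $\theta$ satisfies the following.
\begin{itemize}
\item[(a)] $B_a+A_b\geq b-a-3$.
\item[(b)] If $x_{a+1}\in C$, then $A_b\geq b-a-1$. If $x_b\in E$, then
$B_a\geq b-a-1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $T=(a,b)\cap\Z$. If $t\in T$ has $r_t>0$, then $\eta\le e^{-r_t}$ and so
$r_t^3\le k$. By (\ref{e.sep}), $T$ is separated and Lemma~\ref{l.density}
applies with $o=a$ and with $o=b$. Call a time in $[a+1,b]$ free if it lies in
no shadow of $T$. The times $a+1$ and $b$ are free, and Lemma~\ref{l.shadow}
applies to any two free times.

(a) Let $i$ be the first free time with $x_i\notin E$, or $i=b$ if there is
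none. For free $j\in(i,b)$, step $j$ is contracting, so $A_b\geq b-i-1$. For
free $j\in(a+1,i)$, step $j-1$ is expanding, so $B_a\geq i-a-2$.

(b) If $x_{a+1}\in C$, step $j$ is contracting for all free $j<b$. If
$x_b\in E$, step $j-1$ is expanding for all free $j>a+1$. Now apply
Lemma~\ref{l.density}.
\end{proof}

\section{Key statements and the proof of Theorem~\ref{t.quant}}\label{s.key}

From now on the family is fixed, and implied constants may depend on it. The
first three lemmas describe the parameters in $\Lambda$.

\begin{lem}\label{l.attractor}
For $\tau\in\Lambda$, the map $f_\tau$ has exactly one invariant graph
$\varphi$ with $\lambda(\varphi)<0$.
\end{lem}

\begin{lem}\label{l.minimal}
For $\tau\in\Lambda$, the map $f_\tau$ is minimal.
\end{lem}

\begin{lem}\label{l.unlocked}
The sets $\Lambda$ and $\cM(\hat f)$ are disjoint.
\end{lem}

Lemma~\ref{l.unlocked} also follows from minimality by \cite{BJ} (see
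\cite[Section 2.3]{J13}), but we include a direct proof. The remaining two
lemmas describe a resonance near a given $\tau_0\in\Lambda$.

\begin{lem}\label{l.resonance}
Let $\tau_0\in\Lambda$. There are arbitrarily large $k\in\N$ and parameters
$\tau_k=\tau_0+O(1/k)$ with $\beta(\tau_k)=k\omega$ such that, with
\[
 \Gamma=[\tau_k-e^{-k},\tau_k+e^{-k}],\qquad \eta=k^{-3\nu},\qquad
 J=[c_1(\tau_k)-2\eta,\,c_1(\tau_k)+2\eta],
\]
the following hold for all $\tau\in\Gamma$.
\begin{itemize}
\item[(a)] Condition $(\cN)_k$ holds, and $k\geq\log^3(1/\eta)$.
\item[(b)] $J\subseteq I_0^1(\tau)$ and $J+k\omega\subseteq I_0^2(\tau)$.
\item[(c)] If $t<t'$ are successive visits of a base orbit to $J$, then
$t'-t\geq4k^2$, and $[t,t+k]$ and $[t+k,t']$ are $\eta$-blocks.
\end{itemize}
\end{lem}

\begin{lem}\label{l.gap}
If $k$ in Lemma~\ref{l.resonance} is large enough, there is a non-empty open
interval $\Gamma'\subseteq\Gamma$ such that, for $\tau\in\Gamma'$, no orbit
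with $\theta\in J$ has both $A_0\geq k^2$ and $B_k\geq k^2$.
\end{lem}

\begin{proof}[\bf Proof of Theorem~\ref{t.quant}]
Take $\Lambda$ from (\ref{e.Lambda}). A continuous invariant graph would
contradict minimality, so Lemmas~\ref{l.attractor} and \ref{l.minimal} give
(i). The intervals $\Gamma'$ accumulate at $\tau_0$. By
Lemma~\ref{l.unlocked}, assertion (ii) therefore follows if $\rho$ is constant
on each $\Gamma'$.

Fix $\theta\in J$ and $y\in C$, and let $0=t_0<t_1<\cdots$ be the visits of
the base orbit to $J$. For $\tau\in\Gamma'$, consider the orbit with
$x_{k+1}=y$. By Lemma~\ref{l.block}(b), $A_{t_1}\geq k^2$. If
$A_{t_i}\geq k^2$, then $B_{t_i+k}<k^2$ by Lemma~\ref{l.gap}, and
Lemma~\ref{l.block}(a) gives
\[
 A_{t_{i+1}}\ \geq\ (t_{i+1}-t_i-k-3)-k^2\ \geq\ k^2 .
\]
Hence $x_{t_i}\in C$ for all $i\geq1$ and all $\tau\in\Gamma'$. The lift of
$x_{t_i}$ depends continuously on $\tau$, so it stays in one lift of $C$ and
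varies by less than $1$ over $\Gamma'$. Dividing by $t_i$ and letting
$i\to\infty$ shows that $\rho$ is constant on $\Gamma'$.
\end{proof}

\section{Proofs of the key statements}\label{s.proofs}

We omit $\tau$ from the notation where it is fixed.

\subsection{Proof of Lemma~\ref{l.attractor}}

Let $G=\{\theta\mid r(\theta+j\omega)\le|j|\text{ for all }j\in\Z\}$. Thus
$\theta_j\in G$ means that $j$ lies in no shadow. Since
$|\{r\geq n\}|\le4e^{-n}$, we have $|G|\geq1-\eps$ by (\ref{e.R}). By
Lemma~\ref{l.shadow},
\begin{equation}\label{e.G}
 a<b,\quad\theta_a,\theta_b\in G,\quad x_a\notin E\quad\Rightarrow\quad x_b\in C .
\end{equation}
Let $\chi=-2\log\mu$ on $G$ and $\chi=p^2\log\mu$ elsewhere. Then
$\int\chi<0$.

For those $n\geq1$ with $\theta_{-n}\in G$, let
$C_n(\theta)=f^n_{\theta_{-n}}(C)$. By (\ref{e.G}), these arcs are nested and
$|C_n(\theta)|\le\exp\sum_{j=1}^n\chi(\theta_{-j})$. By Birkhoff's theorem,
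for almost every $\theta$ they shrink to a point $\varphi(\theta)$. This
defines an invariant graph with $\varphi\in C$ almost everywhere on $G$. Hence
$\lambda(\varphi)\le\int\chi<0$.

Now let $X$ be an invariant graph or a compact invariant set, with fibres
$X_\theta$. We claim that
\begin{equation}\label{e.X}
 |\{\theta\in G\mid X_\theta\not\subseteq E\}|>0\quad\Rightarrow\quad
 \varphi(\theta)\in X_\theta\ \text{ for almost every }\theta .
\end{equation}
Indeed, almost every backward base orbit visits the set on the left infinitely
often. By (\ref{e.G}), the closed set $X_\theta$ then meets every
$C_n(\theta)$.

So an invariant graph $\psi\neq\varphi$ lies in $E$ almost everywhere on $G$.
By (\ref{A2}) and (\ref{A3}), $\lambda(\psi)\geq-\int\chi>0$. \qed

\subsection{Proof of Lemma~\ref{l.minimal}}\label{s.min}

Let $c=c_1$. By (\ref{e.far}), $D(c+j\omega)\geq\gamma_1|j|^{-2\nu}$ for
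$j\neq0$. Call $b>0$ a \emph{record} if $D(c+b\omega)\le D(c+j\omega)$ for
$0<j<b$. There are infinitely many records, and $D(c+b\omega)\to0$ along them.
For a large record $b$, we have $e^{-b}\le\eta:=D(c+b\omega)/2$. Hence $[0,b]$
is an $\eta$-block for every
\[
 \theta\in J_b:=[c-e^{-b},c+e^{-b}] .
\]
In the same way, there are arbitrarily long blocks $[-b,0]$ for $\theta=c$.

Let $M$ be a minimal set. It projects onto the base. We show in three steps
that $M=\T^2$.

\medskip\noindent\emph{Step 1: $\varphi(\theta)\in M_\theta$ for almost every
$\theta$.} First, $M$ contains a point with $A_0=\infty$. To see this, take an
orbit in $M$ over $c$. If $A_b$ is unbounded along the records, a limit point
of $(\theta_b,x_b)$ will do. Otherwise $B_0=\infty$ by Lemma~\ref{l.block}(a).
Then $x_1=v(c)$, and $x_0=u(c)$ because $g(c)=0$. Lemma~\ref{l.block}(b),
applied to the blocks $[-b,0]$, gives points over $c$ with arbitrarily large
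$A_0$. They converge to $(c,u(c))\in M$, which therefore has $A_0=\infty$.

The backward orbit of such a point lies in $\T^1\times C$ with lower frequency
at least $1-\eps$. By equidistribution, the compact set
$\{\theta\mid M_\theta\cap C\neq\emptyset\}$ has measure at least $1-\eps$. It
meets $G$ in positive measure, and (\ref{e.X}) applies.

\medskip\noindent\emph{Step 2: for all $\theta^*\in J_b$, the point
$(\theta^*,u(\theta^*))$ lies within $O(e^{-b^2})$ of $M$.} The set of
$\theta$ with $r_t>|t|/2$ for some $t\le-b^3$ has measure at most
$\sum_{j\geq b^3}4e^{-j/2}$, which is less than $e^{-b^2}$ for large $b$. So
we can choose $\theta\in J_b$ outside this set, with
$d(\theta,\theta^*)\le e^{-b^2}$. We can also require that the orbit of
$(\theta,\varphi(\theta))$ lies in $M$, and that $\theta_a\in G$ and
$x_a\in C$ for some $a<-b^2$, since this holds almost surely.

No shadow of a time $t\le-b^3$ meets $[-b^2,0)$. Let $T=(-b^3,0)\cap\Z$. As
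$r_0\geq b$, separation gives $r_t<b$ and $|t|\geq r_t^3$ for $t\in T$, so
Lemma~\ref{l.density} applies with $o=0$. If $j\in[-b^2,0)$ lies in no shadow
of $T$, then $r_j=0$, and Lemma~\ref{l.shadow} for $a<j$ gives $x_j\in C$.
Thus step $j$ is contracting. It follows that $A_0\geq b^2$, and so
$d(\varphi(\theta),u(\theta))\le\mu^{-b^2}$. Since $u$ is Lipschitz, the claim
follows.

\medskip\noindent\emph{Step 3: $M$ contains a fibre.} Pass to a sequence of
records with $c+b\omega\to c'\in\{c_1,c_2\}$. Fix $y\neq u(c')$, and fix
$m\geq1$ with $\mu^{-m}<d(y,u(c'))$. For $\theta\in J_b$, let $w_j(\theta)$ be
the orbit with $w_b=y$. For large $b$, it has $A_b<m$ by
Lemma~\ref{l.graphs}, and hence $B_0\geq b-m-3$. Therefore the continuous
function
\[
 J_b\ni\theta\mapsto f_\theta(u(\theta))-w_1(\theta)
\]
differs from $g$ by at most $\mu^{m+3-b}=o(e^{-b})$. At the endpoints of
$J_b$, the values of $g$ have opposite signs and modulus at least $se^{-b}/2$.
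So the function has a zero $\theta^*$, which means that
\[
 f^b(\theta^*,u(\theta^*))=(\theta^*+b\omega,y).
\]
The Lipschitz constant of $f^b$ is $e^{O(b)}$. By Step 2, the point on the
right is within $e^{O(b)-b^2}$ of $M$. Letting $b\to\infty$ gives
$(c',y)\in M$.

As $M$ is closed, it contains the whole fibre over $c'$. The images of this
fibre are dense, so $M=\T^2$. \qed

\subsection{Proof of Lemma~\ref{l.unlocked}}

Let $\tau_0\in\Lambda$ and $\tau>\tau_0$, and put $\xi=\ell(\tau-\tau_0)$.
Then $F_{\tau,\theta}\geq F_{\tau_0,\theta}+\xi$ for the lifts. For
$f_{\tau_0}$, take a block $[0,b]$ over $\theta=c$ as in Section~\ref{s.min}.
Choose $b$ so large that $\zeta=\mu^{-\lfloor(b-3)/2\rfloor}$ satisfies
$2\alpha^p\zeta<\min\{\xi,1\}$. By Lemmas~\ref{l.block}(a) and
\ref{l.graphs}, every orbit over $c$ has $d(x_1,v(c))\le\zeta$ or
$d(x_b,u(\theta_b))\le\zeta$. So the arc $[v(c)-\zeta,v(c)+\zeta]$ at time $1$
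has length at least $1-2\zeta$ at time $b$.

Let $x_j$ be a lifted $\tau_0$-orbit with $x_1=v(c)-\zeta$, and let $y_j$ be
the lifted $\tau$-orbit with $y_0=x_0$. Then
\[
 y_1\geq x_1+2\zeta,\qquad y_b\geq x_b+1-2\zeta,\qquad
 y_{b+1}\geq x_{b+1}+1-2\alpha^p\zeta+\xi>x_{b+1}+1 .
\]
Thus $F^{b+1}_{\tau,\theta}(x)>F^{b+1}_{\tau_0,\theta}(x)+1$ on a non-empty
open subset of $\T^2$. By minimality, any $\tau_0$-orbit visits this set along
a sequence of times whose gaps are bounded and exceed $b$. By monotonicity,
the $\tau$-orbit with the same initial point gains a further full turn after
each of these visits. Hence $\rho(F_\tau)>\rho(F_{\tau_0})$. Since $\rho$ is
continuous, $\tau_0\notin\cM(\hat f)$. \qed

\subsection{Proof of Lemma~\ref{l.resonance}}\label{s.res}

Kronecker's theorem \cite[Theorem 440]{HW} states that, for irrational
$\omega$ and any $z\in\T^1$, there are arbitrarily large $k\in\N$ with
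$d(k\omega,z)<3/k$. We apply it to $z=\beta(\tau_0)$. By
Lemma~\ref{l.crit}(c), for large $k$ there is $\tau_k=\tau_0+O(1/k)$ with
$\beta(\tau_k)=k\omega$.

(a) Let $0<|j|<k$. If $k\geq6j^2/\kappa$, then
$d(k\omega,j\omega)\geq\kappa j^{-2}-3/k\geq\kappa j^{-2}/2$. Otherwise
$0<k-j<12j^2/\kappa$, and so
$d(k\omega,j\omega)\geq\gamma(\kappa/12)^\nu|j|^{-2\nu}$. In both cases
$d(k\omega,j\omega)\geq4\gamma_1|j|^{-2\nu}$. As $\beta=k\omega+O(e^{-k})$ on
$\Gamma$, condition $(\cN)_k$ holds for large $k$. The inequality
$k\geq(3\nu\log k)^3$ also holds for large $k$.

(b) As $k\to\infty$, the sets $\Gamma\times J$ and $\Gamma\times(J+k\omega)$
shrink to the points $(\tau_0,c_1(\tau_0))$ and $(\tau_0,c_2(\tau_0))$. The
claim follows from the continuity of the endpoints of $I_0^\iota$.

(c) We have $d((t'-t)\omega,0)\le4\eta$, so
$t'-t\geq(\gamma/4)^{1/\nu}k^3\geq4k^2$ for large $k$. The only visit to
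$J+k\omega$ between $t$ and $t'$ is at time $t+k$. For $\tau\in\Gamma$, the
critical points lie within $O(e^{-k})$ of the centres of $J$ and $J+k\omega$.
So $D\le4\eta$ on these two intervals and $D\geq\eta$ outside them. \qed

\subsection{Proof of Lemma~\ref{l.gap}}

\noindent\emph{Two reference orbits.} Fix a point of $C$ and a point of $E$.
For $(\tau,\theta)\in\Gamma\times J$, let $z_j$ be the orbit for which $z_1$
is the chosen point of $C$. Let $w_j$ be the orbit for which $w_k$ is the
chosen point of $E$. Since $[0,k]$ is an $\eta$-block,
Lemma~\ref{l.block}(b) gives $A_k\geq k-1$ for $z$ and $B_0\geq k-1$ for $w$.
In particular, $z_k\in C$ and $w_1\in E$.

Apply Lemma~\ref{l.compare} with $n=k-1$. The first terms on its right-hand
sides vanish, because $z_1$ and $w_k$ are constant. So, as functions of
$(\tau,\theta)$, the map $z_k$ is $\mu$-Lipschitz and the map $w_1$ is
$\mu^{-1}$-Lipschitz. Put
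\[
 P(\tau,\theta)=f_{\tau,\theta}(u(\tau,\theta))-w_1,\qquad
 Q(\tau,\theta)=f_{\tau,\theta+k\omega}(z_k)-v(\tau,\theta+k\omega).
\]
By Lemmas~\ref{l.crit}(a) and \ref{l.resonance}(b), $P$ is strictly decreasing
and $Q$ is strictly increasing in $\theta\in J$. By Lemma~\ref{l.graphs}, they
differ from $g(\tau,\theta)$ and $g(\tau,\theta+k\omega)$, respectively, by at
most $\mu^{1-k}$. Hence both are $O(\eta)$, and they have unique zeros
\[
 \theta_P(\tau)=c_1(\tau)+O(\mu^{-k}),\qquad
 \theta_Q(\tau)=c_2(\tau)-k\omega+O(\mu^{-k})
\]
in $J$, which depend continuously on $\tau$.

At the endpoints of $\Gamma$, the values of $\beta-k\omega$ have opposite
signs and modulus at least $\ell e^{-k}/(2S)$. Since $\mu\geq e^2$, there is
an interior point $\tau^*$ of $\Gamma$ with
$\theta_P(\tau^*)=\theta_Q(\tau^*)$. For this parameter,
\begin{equation}\label{e.PQ}
 P\cdot Q\le0\quad\text{on }J .
\end{equation}

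\noindent\emph{The cyclic order.} Let $\tau=\tau^*$, and suppose that an orbit
$x_j$ over $\theta\in J$ has $A_0\geq k^2$ and $B_k\geq k^2$. Put
$X=x_1-w_1$ and $Y=z_{k+1}-x_{k+1}$. By Lemma~\ref{l.graphs},
\begin{equation}\label{e.XY}
 |X-P|\le\mu^{-k^2}\qquad\text{and}\qquad|Y-Q|\le\mu^{-k^2}.
\end{equation}
The orbits $w$ and $z$ lie in $E$ and $C$, respectively, at times $1$ and $k$.
So at times $1$ and $k+1$ they are at least $q=\alpha^{-p}d(C,E)$ apart. For
large $k$ we have $|X|,|Y|<q/2$. Thus $x$ is near $w$ and far from $z$ at time
$1$, and it is near $z$ and far from $w$ at time $k+1$. This has two
consequences.

First, $d(x_{k+1},w_{k+1})$ and $d(x_1,z_1)$ exceed $q/2$, so (\ref{A2}) gives
\[
 |X|,|Y|\ \geq\ \alpha^{-pk}q/2\ >\ \mu^{-k^2}
\]
for large $k$. By (\ref{e.XY}), $X$ has the sign of $P$ and $Y$ has the sign
of $Q$. So (\ref{e.PQ}) implies $XY<0$.

Second, the triple $(w_1,x_1,z_1)$ is in positive cyclic order exactly when
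$X>0$. The triple $(w_{k+1},x_{k+1},z_{k+1})$ is in positive cyclic order
exactly when $Y>0$. The fibre maps preserve cyclic order, so $XY>0$. This is a
contradiction.

Finally, the points of $\Gamma\times J\times\T^1$ with $A_0\geq k^2$ and
$B_k\geq k^2$ form a compact set. We have shown that its projection to
$\Gamma$ misses $\tau^*$, so it misses an open interval $\Gamma'$ around
$\tau^*$. \qed

\end{document}
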